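# The conjugation invariants of the dual Steenrod algebra and the norm of $H\mathbb F_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fixed points of the antipode of the mod 2 dual Steenrod algebra $A$ in all degrees, solving a problem of Crossley and Whitehouse. We give a basis, algebra generators and the Poincaré series. This computes $H^*(C_2;A)$, the $E_2$-page of the homotopy fixed point spectral sequence of the Hill–Hopkins–Ravenel norm $N_e^{C_2}H\mathbb F_2$. We show that every invariant lifts to an equivariant homotopy class of this norm. We also determine each of its $RO(C_2)$-graded homotopy groups up to a summand whose length is at most about the cube root of the total length.

## 1. Introduction

Let $A=\mathbb F_2[\xi_1,\xi_2,\dots]$, with $|\xi_n|=2^n-1$, be the dual Steenrod algebra. Let $\chi$ be its antipode and put $\zeta_n=\chi\xi_n$. By Milnor [Mi], the additive power series
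$$\xi(x)=x+\sum_{n\ge1}\xi_nx^{2^n},\qquad \zeta(x)=x+\sum_{n\ge1}\zeta_nx^{2^n}$$
are inverse under composition. Write $\operatorname{tr}f=f+\chi f$ and $\operatorname{Nm}f=f\cdot\chi f$. Let $A^\chi$ be the ring of invariants, and put $\widehat H=A^\chi/\operatorname{tr}A$. Then $H^s(C_2;A)=\widehat H$ for all $s>0$. With $D_n=\dim A_n$ and $T_n=\dim\widehat H_n$, we have
$$\dim A_n^\chi=\tfrac12(D_n+T_n).$$

### Previous results

Crossley and Whitehouse [CW] took up the problem of determining $A^\chi$. They showed that $A^\chi[\xi_1^{-1}]$ is polynomial on natural generators, and that $A^\chi$ itself is far from polynomial. They also gave dimension bounds, which in large degrees amount to $0\le T_n\le D_n-D_{n-1}$. Inverting $\xi_1$ loses all of $\widehat H$, because $\xi_1^3=\operatorname{tr}\xi_2$. Bruner has made computations of $\widehat H$, as reported in [MSZ].

The problem matters in equivariant homotopy theory because $(A,\chi)$ is the underlying homotopy of
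$$X=N_e^{C_2}H\mathbb F_2\simeq\Phi^{C_2}N_{C_2}^{C_4}BP_{\mathbb R}.$$

- Hahn and Wilson [HW] bound the homotopy of $X$ from above by a descent spectral sequence. They describe $H^*(C_2;A)$ as largely unknown.
- Meier, Shi and Zeng [MSZ] compute $\underline\pi_nX$ for $n\le8$ and an infinite family of Tate differentials. They note that there is no closed formula for $\widehat H$.
- Guillou, Keyes and Mehrle [GKM] cite the lack of a formula for $A^\chi$ as a reason that the homotopy of $X$ is out of reach. They study Postnikov truncations of norms instead.

### New results

Let $\mathcal M_k$ be the set of monomials in $\xi_k,\xi_{k+1},\dots$, including $1$. An **$r$-chain** is a monomial
$$[n_1,\dots,n_r]=\xi_{n_1}\,\xi_{n_2}^2\,\xi_{n_3}^4\cdots\xi_{n_r}^{2^{r-1}},\qquad n_1\le\dots\le n_r .$$
The $0$-chain is $1$. The **height** $\operatorname{ht}Q$ of a monomial $Q$ is the largest $r$ such that some $r$-chain divides $Q$.

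The **critical monomials** are $1$ and, for $k\ge1$ and $Q\in\mathcal M_k$,
$$\xi_k^2Q^2\ \text{ with }\operatorname{ht}Q\le k-1,\qquad\qquad \xi_kQ^2\ \text{ with }\operatorname{ht}Q=k-1 .$$

Define elements $\mu_d$ by
$$\sum_{d\ge0}\mu_dz^d=\frac1{\xi(z)+z}+\frac1{\zeta(z)+z}.$$
Each summand has a pole and has powers of $\xi_1$ in its denominators. Nevertheless the sum is a power series, and $\mu_d\in A^\chi_{d+1}$ (Section 5). For example, $\mu_0=\xi_1$ and $\mu_8=\xi_2^3+\xi_1^2\xi_3$.

To each critical monomial $M$ we attach an invariant $z_M$.

- If $M=P^2$, put $z_M=\operatorname{Nm}P$.
- If $M=\xi_kQ^2$, choose a factorization $Q=R\cdot[n_1,\dots,n_{k-1}]$. Put $z_M=\operatorname{Nm}(R)\,\mu_d$, where $d=\sum_i2^{n_i+i}$.

Let $\alpha(d)$ be the number of ones in the binary expansion of $d$.

**Theorem A.**

1. *There are explicit homogeneous elements $\Phi_\delta$, defined in Section 4, such that the $z_M$, the $\Phi_\delta$ and the $\chi\Phi_\delta$ together form a basis of $A$. Hence the $z_M$ and the $\operatorname{tr}\Phi_\delta$ form a basis of $A^\chi$, and the $z_M$ form a basis of $\widehat H$.*
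2. *The algebra $A^\chi$ is generated by the norms $\xi_n\zeta_n$, the traces of squarefree monomials, and the $\mu_d$ with $2^{\alpha(d)+2}\mid d$.*

**Theorem B.** *Put $b_n=q^{2^{n+1}-2}$ and $G_{k,0}=1$. For $r\ge1$ put*
$$G_{k,r}=\sum_{k\le n_1\le\dots\le n_r}\ \prod_{i=1}^r\Bigg(b_{n_i}^{2^{i-1}}\prod_{n_i\le n<n_{i+1}}\frac{1-b_n^{2^i}}{1-b_n}\Bigg),\qquad n_{r+1}=\infty .$$
*The Poincaré series of $\widehat H$ is*
$$T(q)=1+\sum_{k\ge1}\Big(q^{2^k-1}G_{k,k-1}+b_k\sum_{r=0}^{k-1}G_{k,r}\Big),$$
*and that of $A^\chi$ is $\frac12\big(T(q)+\prod_{n\ge1}(1-q^{2^n-1})^{-1}\big)$. Moreover,*
$$T_0+\dots+T_n=D_n^{1/3+o(1)}\qquad(n\to\infty).$$

By duality, the same series counts the self-conjugate elements of the Steenrod algebra. As an illustration, for $n\le41$ we get $T_n=1$ when
$$n=0,1,2,6,9,12,14,15,17,18,20,23,26,28,29,30,31,32,33,34,36,39,$$
and $T_n=0$ otherwise. In degree $42$ the critical monomials are $\xi_3^6$ and $\xi_2^4\xi_4^2$, so $\dim A_{42}^\chi=(92+2)/2=47$.

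Let $\sigma$ be the sign representation of $C_2$, and let $\rho=1+\sigma$.

**Theorem C.** *Let $X=N_e^{C_2}H\mathbb F_2$.*

1. *For every $j\ge0$, the restriction maps*
$$\pi^{C_2}_{j\rho}X\to A^\chi_{2j},\qquad \pi^{C_2}_{j\rho+\sigma}X\to A^\chi_{2j+1}$$
*are surjective.*
2. *There is a splitting of $C_2$-spectra*
$$X\simeq Y\vee\bigvee_{n\ge0}\big(C_{2+}\wedge\Sigma^nH\mathbb F_2\big)^{\vee (D_n-T_n)/2},$$
*where the underlying homotopy of $Y$ is $\widehat H$, with trivial action.*
3. *For every $V\in RO(C_2)$ of dimension $n\ge0$,*
$$\pi_V^{C_2}X\cong(\mathbb Z/2)^{(D_n-T_n)/2}\oplus E_V,\qquad \log_2|E_V|\le 1+T_0+\dots+T_n=D_n^{1/3+o(1)}.$$

We do not determine the remaining groups $E_V=\pi^{C_2}_VY$. They depend on the higher differentials and extensions.

### Method

We match the noncritical monomials in pairs, in the style of Gröbner bases and algebraic Morse theory. The simplest pairs, those with $k=1$ below, are the ones behind the bound in [CW]. Two constructions then realize the matching. A residue produces, for each pair, an element $\Phi$ such that $\Phi$ and $\operatorname{tr}\Phi$ have the two matched monomials as their initial monomials. The elements $\mu_d$ account for the critical monomials that are not squares.

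## 2. Initial monomials

Write $e_n(M)$ for the exponent of $\xi_n$ in a monomial $M$. The **length** of $M$ is $\sum_ne_n(M)$. A polynomial is **pure of length $s$** if all its monomials have length $s$. Let $o(M)$ be the largest $n$ with $e_n(M)$ odd, and put $o(M)=0$ if $M$ is a square. Put
$$\mathfrak m=(\xi_1,\xi_2,\dots),\qquad I_k=(\xi_1,\dots,\xi_{k-1}).$$

For $f\ne0$, consider the monomials of $f$ of least length. Let $\operatorname{in}f$ be the one whose exponent sequence $(e_1,e_2,\dots)$ is lexicographically least. Then $\operatorname{in}(fg)=\operatorname{in}f\cdot\operatorname{in}g$. Since $\zeta_n\equiv\xi_n$ modulo $\mathfrak m^2$, every monomial $Q$ satisfies
$$\operatorname{in}(\operatorname{Nm}Q)=Q^2.\tag{1}$$

A monomial in $\mathcal M_k$ is lexicographically smaller than every monomial in $I_k$. This gives the following test.

**Lemma 2.1.** *Let $f\in\mathfrak m^s$, and let $g\ne0$ be pure of length $s$ with $\operatorname{in}g\in\mathcal M_k$. If $f\equiv g$ modulo $\mathfrak m^{s+1}+I_k$, then $\operatorname{in}f=\operatorname{in}g$.* ∎

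For $i\ge1$, define a derivation $\partial_i$ of $A$ by
$$\partial_i\xi_n=\xi_{n-i}^{2^i}\quad(n>i),\qquad \partial_i\xi_n=0\quad(n\le i).$$
This is the usual formula for a Milnor primitive, except on $\xi_i$. The derivation $\partial_i$ kills squares, sends generators to squares, and raises length by $2^i-1$. Put $\Delta_r=\partial_1\cdots\partial_r$, with $\Delta_0$ the identity.

**Lemma 2.2.** *Let $2\le j_1<\dots<j_r$, and let $R$ be a monomial with $o(R)<j_1$. Then*
$$\operatorname{in}\Delta_r(R\,\xi_{j_1}\cdots\xi_{j_r})=R\prod_{i=1}^r\xi_{j_i-i}^{2^i}.$$

*Proof.* Write $R\,\xi_{j_1}\cdots\xi_{j_r}=Q^2\xi_J$, where $\xi_J=\prod_{j\in J}\xi_j$. The $r$ largest elements of $J$ are $j_1,\dots,j_r$. The Leibniz rule gives
$$\Delta_r(Q^2\xi_J)=Q^2\sum_\theta\xi_{J\setminus\operatorname{im}\theta}\prod_{i=1}^r\xi_{\theta(i)-i}^{2^i},\tag{2}$$
where $\theta$ runs over the injections $\{1,\dots,r\}\to J$ with $\theta(i)>i$.

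All terms have the same length. For small $\varepsilon>0$, their lexicographic order agrees with their order by the number $\sum_ne_n\varepsilon^n$. For the term indexed by $\theta$, this number is a constant plus
$$\sum_{i=1}^r\big((2/\varepsilon)^i-1\big)\varepsilon^{\theta(i)}.$$
The coefficients are positive and strictly increasing in $i$. By the rearrangement inequality, the unique minimizing injection is $\theta(i)=j_i$. It satisfies $\theta(i)>i$, and by uniqueness its term does not cancel. ∎

## 3. The matching

A **datum** $\delta=(k;n_1,\dots,n_k;R)$ consists of integers $1\le k\le n_1\le\dots\le n_k$ and a monomial $R\in\mathcal M_k$ such that
$$o(R)\le n_1,\qquad e_n(R)<2^i\ \text{ whenever }n_i<n\le n_{i+1}\quad(1\le i\le k).\tag{3}$$
Here $n_{k+1}=\infty$. The **source** and **target** of $\delta$ are
$$\operatorname{src}\delta=R\,[n_1+1,\dots,n_k+1],\qquad \operatorname{tgt}\delta=\xi_k\,R\,[n_1,\dots,n_k]^2 .$$

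**Proposition 3.1.** *Every monomial occurs exactly once in the list consisting of the critical monomials, the $\operatorname{src}\delta$ and the $\operatorname{tgt}\delta$.*

*Proof.* Write a monomial as a word with weakly increasing indices. A chain dividing it is given by disjoint blocks of equal letters, of sizes $1,2,4,\dots$ from left to right. The square of a chain is given in the same way by blocks of sizes $2,4,8,\dots$.

If blocks of prescribed sizes fit into a word in a prescribed order, they still fit when each in turn is placed as far left as possible, starting with the first. They also fit when each is placed as far right as possible, starting with the last.

Let $\eta(M)$ be the largest $r$ such that $M$ is divisible by the square of an $r$-chain whose indices are all at least $o(M)$. For $M\ne1$, let $\ell(M)$ be the least index occurring in $M$.

*Sources.* Let $M$ be a nonsquare. Put $p_1=o(M)$ and remove one factor $\xi_{p_1}$. Given $p_i$, let $p_{i+1}$ be the least index $\ge p_i$ whose remaining exponent is at least $2^i$, and remove $\xi_{p_{i+1}}^{2^i}$. Stop when there is no such index.

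This is leftmost placement, so it ends with $M=R\,[p_1,\dots,p_k]$ where $k=\eta(M)+1$. The factorization satisfies
$$o(R)<p_1,\qquad e_n(R)<2^i\ \text{ whenever }p_i\le n<p_{i+1},$$
with $p_{k+1}=\infty$. Conversely, these conditions force $p_1=o(M)$ and then force each step of the procedure. So they characterize the factorization.

With $n_i=p_i-1$ they are exactly the conditions (3). We obtain a datum precisely when $p_1\ge k+1$ and $R\in\mathcal M_k$. Squares are never sources. Hence $\operatorname{src}$ is injective, and
$$M\text{ is a source}\iff o(M)\ge\eta(M)+2\ \text{ and }\ \ell(M)\ge\eta(M)+1.\tag{4}$$

*Targets.* If $M=\operatorname{tgt}\delta$, then $k=\ell(M)$. Since $o(M/\xi_k)=o(R)\le n_1$, we have $\eta(M/\xi_k)\ge k$. The exponent bounds in (3) say exactly that the blocks of sizes $2^k,\dots,4,2$ are placed as far right as possible in $M/\xi_k$. So $M$ determines $\delta$.

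Conversely, let $k=\ell(M)$ and suppose $\eta(M/\xi_k)\ge k$. Then rightmost placement of these $k$ blocks succeeds, with $n_1\ge o(M/\xi_k)$ and $n_1\ge k$. This gives a datum with target $M$. Hence $\operatorname{tgt}$ is injective, and
$$M\text{ is a target}\iff\eta(M/\xi_{\ell(M)})\ge\ell(M).\tag{5}$$

*The three cases.* The monomial $1$ is critical and is neither a source nor a target. Let $M\ne1$ and $\ell=\ell(M)$. We apply (4) and (5).

- Suppose $o(M)>\ell$. Then $M$ is not critical, and $\eta(M/\xi_\ell)=\eta(M)$. So $M$ is a source exactly when $\eta(M)\le\ell-1$, and a target exactly when $\eta(M)\ge\ell$.
- Suppose $o(M)=\ell$. Then $M=\xi_\ell Q^2$ with $Q\in\mathcal M_\ell$, and $\eta(M)=\eta(M/\xi_\ell)=\operatorname{ht}Q$. So $M$ is a source, critical, or a target according as $\operatorname{ht}Q$ is less than, equal to, or greater than $\ell-1$.
- Suppose $o(M)=0$. Then $M=\xi_\ell^2Q^2$ with $Q\in\mathcal M_\ell$, and $\eta(M/\xi_\ell)=\operatorname{ht}Q$. So $M$ is not a source. It is critical exactly when $\operatorname{ht}Q\le\ell-1$, and a target exactly when $\operatorname{ht}Q\ge\ell$. ∎

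## 4. Realizing the matching by residues

**Proposition 4.1.** *Let $k\ge1$ and $c=\sum_{i=1}^{k-1}(2^i-1)$. There is a linear map $\Phi_k:A\to A$ of degree $-c$ such that, for $f$ pure of length $s$,*
$$\Phi_kf\equiv\Delta_{k-1}f\pmod{\mathfrak m^{s+c+1}},\tag{6}$$
$$\operatorname{tr}\Phi_kf\equiv\Delta_{k-1}(\xi_k\partial_kf)\pmod{\mathfrak m^{s+c+2^k+1}}.\tag{7}$$
*The right sides are pure of lengths $s+c$ and $s+c+2^k$ respectively.*

*Proof.* Put $r=k-1$, $h(x)=\xi(x)+x$ and $\bar h(x)=\zeta(x)+x$.

**Step 1: an extension of $\chi$.** Adjoin variables $u_1,\dots,u_r$ to $A$, with $|u_i|=2^i-1$. Put
$$u(x)=x+\sum_{i=1}^ru_ix^{2^i},\qquad w=u\circ h=u\circ\xi+u=\sum_{n\ge1}w_nx^{2^n}.$$
Explicitly,
$$w_n=\xi_n+\sum_{i=1}^ru_i\,\partial_i\xi_n .$$
Only the $u_i$ with $i<n$ occur in $w_n$.

Extend $\chi$ to a ring endomorphism of $A[u_1,\dots,u_r]$ by $\chi u_i=u_i+w_i$. Acting on coefficients, we have $\chi u=u\circ\xi+v$, where $v=\sum_{j\ge k}w_jx^{2^j}$. Since $\xi\circ\bar h=h$,
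$$\chi w=(u\circ\xi+v)\circ\bar h=w+v\circ\bar h.$$
In coefficients,
$$\chi w_n=w_n+\sum_{j=k}^{n-1}w_j\,\zeta_{n-j}^{2^j}.\tag{8}$$
In particular, $\chi$ fixes $w_i$ for $i\le r$. So $\chi$ is an involution, and it fixes each $u_i^2+w_iu_i$.

**Step 2: the residue.** Put $B_0=A$, $B_i=B_{i-1}[u_i]/(u_i^2+w_iu_i)$ and $B=B_r$. Each $B_i$ carries the involution $\chi$ and is free over $B_{i-1}$ on $1,u_i$.

Define $\lambda_i:B_i\to B_{i-1}$ by $\lambda_i(a+bu_i)=b$. It commutes with $\chi$, because
$$\chi(a+bu_i)=(\chi a+w_i\,\chi b)+(\chi b)u_i .$$
Thus $\lambda=\lambda_1\cdots\lambda_r:B\to A$ commutes with $\chi$. It extracts the coefficient of $u_1\cdots u_r$ in the $A$-basis $u_J=\prod_{i\in J}u_i$ of $B$.

For $f\in A$, let $f(w)$ be the result of substituting $w_n$ for $\xi_n$. Define
$$\Phi_kf=\lambda\big(f(w)\big).$$

**Step 3: a filtration.** Give $\xi_n$ weight $1$ and $u_i$ weight $1-2^i$. Then every monomial of $w_n$ has weight $1$. Let $F^t\subset B$ be spanned by the images of the monomials of weight at least $t$. Then $F^tF^{t'}\subset F^{t+t'}$.

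Replacing $u_i^2$ by $w_iu_i$ raises weight by $2^i$. Repeated replacement terminates, since it lowers the exponents of $(u_r,\dots,u_1)$ lexicographically. As $u_1\cdots u_r$ has weight $-c$, we obtain two facts.

- (a) $\lambda(F^t)\subset\mathfrak m^{t+c}$ for $t\ge0$.
- (b) A monomial of weight $t$ divisible by some $u_i^2$ lies in $F^{t+1}$.

**Step 4: proof of (6).** In $A[u_1,\dots,u_r]/(u_1^2,\dots,u_r^2)$ we have
$$f(w)=(1+u_1\partial_1)\cdots(1+u_r\partial_r)f .$$
Indeed, both sides are ring homomorphisms in $f$, and they agree on the $\xi_n$.

Lift the right side to the polynomial ring using squarefree monomials in the $u_i$. All monomials on both sides then have weight $s$. By (b), the same identity holds in $B$ modulo $F^{s+1}$. Applying $\lambda$ and using (a) gives (6).

**Step 5: proof of (7).** Let $n>k$. In (8), the terms with $j>k$ lie in $F^{2^{k+1}+1}\subset F^{2^k+2}$. Also
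$$\zeta_{n-k}^{2^k}\equiv\xi_{n-k}^{2^k}\equiv w_{n-k}^{2^k}\pmod{F^{2^k+1}},$$
where the second congruence uses (b). Therefore
$$\chi w_n\equiv w_n+(\xi_k\partial_k\xi_n)(w)\pmod{F^{2^k+2}}.$$
This also holds for $n\le k$, where $\chi w_n=w_n$.

Now expand $\chi(f(w))=f(\chi w)$. Each difference $\chi w_n+w_n$ lies in $F^{2^k+1}$. So the terms containing two or more such differences lie in $F^{s+2^{k+1}}$. The Leibniz rule gives
$$\chi(f(w))+f(w)\equiv(\xi_k\partial_kf)(w)\pmod{F^{s+2^k+1}}.$$
Apply $\lambda$. By (a) and the equivariance of $\lambda$,
$$\operatorname{tr}\Phi_kf\equiv\Phi_k(\xi_k\partial_kf)\pmod{\mathfrak m^{s+c+2^k+1}}.$$
Finally apply (6) to $\xi_k\partial_kf$, which is pure of length $s+2^k$. ∎

For a datum $\delta=(k;n_1,\dots,n_k;R)$, define
$$f_\delta=R\prod_{i=1}^k\xi_{n_i+i},\qquad \Phi_\delta=\Phi_kf_\delta .$$

**Corollary 4.2.** *We have $\operatorname{in}\Phi_\delta=\operatorname{src}\delta$ and $\operatorname{in}\operatorname{tr}\Phi_\delta=\operatorname{tgt}\delta$.*

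*Proof.* Apply Lemma 2.2 to the monomial $R\xi_{n_1+1}$ and the indices $n_2+2<\dots<n_k+k$. It gives
$$\operatorname{in}\Delta_{k-1}f_\delta=R\,\xi_{n_1+1}\prod_{i=1}^{k-1}\xi_{n_{i+1}+1}^{2^i}=\operatorname{src}\delta .$$
For $k=1$ this equality is immediate. The first claim follows from (6).

For $i<k$, the element $\partial_i\xi_k$ is a square in $I_k$. Hence
$$\Delta_{k-1}(\xi_k\partial_kf_\delta)\equiv\xi_k\Delta_kf_\delta\pmod{I_k}.$$
By Lemma 2.2, the right side has initial monomial $\xi_kR\prod_i\xi_{n_i}^{2^i}=\operatorname{tgt}\delta$, which lies in $\mathcal M_k$. The second claim follows from (7) and Lemma 2.1. ∎

For example, the datum $(2;2,2;1)$ gives
$$\Phi_\delta=\xi_3^3+\xi_2^2\xi_4+\xi_1\xi_2^2\xi_3^2 .$$
Its initial monomial is $\xi_3^3$, and that of its trace is $\xi_2^7$.

## 5. The invariants of odd degree

Put $y=\sum_{i\ge1}\zeta_ix^{2^i-1}$, so that $\zeta(x)=x(1+y)$. Then
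$$\gamma(x)=\frac1x+\frac1{\zeta(x)}=\frac{1+(1+y)^{-1}}x=\sum_{n\ge0}\gamma_nx^n$$
is a power series with $\gamma_n\in A_{n+1}$. Since $\zeta\circ h=\bar h$,
$$\gamma(h(z))=\frac1{h(z)}+\frac1{\bar h(z)}=\sum_d\mu_dz^d.\tag{9}$$
The first expression shows that $\mu_d\in A_{d+1}$. The second shows that $\mu_d$ is invariant.

**Proposition 5.1.** *Let $k\ge1$, let $k\le n_1\le\dots\le n_{k-1}$, and put $d=\sum_{i=1}^{k-1}2^{n_i+i}$. Then*
$$\operatorname{in}\mu_d=\xi_k\,[n_1,\dots,n_{k-1}]^2 .$$

*Proof.* Let $h_{n,d}$ be the coefficient of $z^d$ in $h(z)^n$, so that $\mu_d=\sum_n\gamma_nh_{n,d}$. The polynomial $h_{n,d}$ is pure of length $n$. The series $h^n$ is a product of $\alpha(n)$ additive series. Hence $h_{n,d}=0$ unless $\alpha(n)\ge\alpha(d)=k-1$.

We first show that $\mu_d\in\mathfrak m^{2^k-1}$. In the identity
$$(1+y)^{-1}=(1+y)^{-2}+y(1+y)^{-2},$$
the first summand contains only even powers of $x$, and the second only odd powers. Therefore $\gamma_{2n+1}=\gamma_n^2$. It follows that $\gamma_n\in\mathfrak m^{2^\nu}$, where $2^\nu$ is the largest power of $2$ dividing $n+1$.

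Adding $2^\nu$ to $n$ changes the lowest binary zero of $n$ to a one. If $h_{n,d}\ne0$, then $n+2^\nu$ has at least $k$ binary ones, so it is at least $2^k-1$. Thus every $\gamma_nh_{n,d}$ lies in $\mathfrak m^{2^k-1}$.

Now work modulo $\mathfrak m^{2^k}+I_k$. The terms with $n\ge2^k-1$ vanish by length. The terms with $n<2^k-2$ vanish because $A/I_k$ is zero in degrees $1,\dots,2^k-2$. Finally, $\gamma_{2^k-2}\equiv\xi_k$ modulo $I_k$. Hence
$$\mu_d\equiv\xi_k\,h_{2^k-2,\,d}.$$

We have $h^{2^k-2}=\prod_{i=1}^{k-1}h^{2^i}$ and $h(z)^{2^i}=\sum_j(\partial_i\xi_j)z^{2^j}$. The only way to write $d$ as a sum of $k-1$ powers of $2$ is its binary expansion, in some order. By (2),
$$h_{2^k-2,\,d}=\Delta_{k-1}\Big(\prod_{i=1}^{k-1}\xi_{n_i+i}\Big).$$
Lemmas 2.2 and 2.1 finish the proof. ∎

## 6. Proofs of Theorems A and B

*Proof of Theorem A.* By (1) and Proposition 5.1, $\operatorname{in}z_M=M$ for every critical monomial $M$. By Proposition 3.1 and Corollary 4.2, the initial monomials of the homogeneous elements
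$$z_M,\qquad\Phi_\delta,\qquad\operatorname{tr}\Phi_\delta$$
run through all monomials, each exactly once. Each $A_n$ is finite-dimensional, so these elements form a basis by triangularity. Replacing $\operatorname{tr}\Phi_\delta$ by $\chi\Phi_\delta$ gives part 1.

For part 2, the elements $\operatorname{Nm}(Q)\xi_J$ have initial monomials $Q^2\xi_J$, so they also form a basis of $A$. Their traces are $\operatorname{Nm}(Q)\operatorname{tr}(\xi_J)$. Thus $\operatorname{tr}A$ lies in the subalgebra generated by the $\xi_n\zeta_n$ and the $\operatorname{tr}\xi_J$.

Each $z_M$ is a product of norms $\xi_n\zeta_n$ and at most one $\mu_d$. For that $d$ we have $\alpha(d)=k-1$ and $2^{k+1}\mid d$, as required. ∎

*Proof of Theorem B.* By leftmost placement of blocks, the monomials $Q\in\mathcal M_k$ of height $r\ge1$ correspond bijectively to the factorizations $R\,[n_1,\dots,n_r]$ with $n_1\ge k$, $R\in\mathcal M_{n_1}$, and
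$$e_n(R)<2^i\quad\text{whenever }n_i\le n<n_{i+1}.$$
The only monomial of height $0$ is $1$. So $G_{k,r}$ is the sum of $q^{2|Q|}$ over all $Q\in\mathcal M_k$ of height $r$. Counting critical monomials gives both Poincaré series.

For the growth rate, put $L=\lfloor\log_2n\rfloor$. We use two elementary bounds.

- A monomial of degree at most $n$ involves only indices $i\le L+1$, and has $e_i<2^{L+2-i}$.
- A monomial in $\xi_1,\dots,\xi_L$ with all $e_i\le2^{L-i}/(8L)$ has degree at most $n/8$.

The number $D_n$ counts the monomials in $\mathcal M_2$ of degree at most $n$. The two bounds therefore give
$$\log_2D_n=\tfrac12L^2+O(L\log L).$$

Put $S_k=\sum_{i=k}^L\min(k,L-i)$. For $k\le L/2$ we have $S_k=kL-\frac32k^2+O(L)$. For $k\ge L/2$ we have $S_k\le L^2/8+O(L)$. Thus $S_k\le L^2/6+O(L)$ for all $k$, with equality for $k=\lfloor L/3\rfloor$.

If $\operatorname{ht}Q<k$, then all exponents of $Q$ are less than $2^k$, since $\xi_i^{2^k-1}$ is a $k$-chain. So there are at most $2^{S_k+O(L)}$ critical monomials of degree at most $n$ with least index $k$.

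Conversely, let $k=\lfloor L/3\rfloor$, and let $Q$ be any monomial in $\xi_k,\dots,\xi_L$ with
$$e_i(Q)\le\min\big(2^{k-2},\,2^{L-i}/(8L)\big).$$
No exponent reaches $2^{k-1}$, so $\operatorname{ht}Q<k$. For large $n$, the critical monomial $\xi_k^2Q^2$ has degree at most $n$. There are at least $2^{S_k-O(L\log L)}$ such $Q$. Hence
$$\log_2(T_0+\dots+T_n)=\tfrac16L^2+O(L\log L).$$
Comparison with $\log_2D_n$ completes the proof. ∎

## 7. The norm of $H\mathbb F_2$

Write $H=H\mathbb F_2$ and $N=N_e^{C_2}$. We use the following standard facts from [HHR].

- The functor $N$ is symmetric monoidal and preserves connective spectra.
- There are equivalences $NS^i\simeq S^{i\rho}$ and $\Phi^{C_2}NE\simeq E$. For a space $P$, we have $N\Sigma^\infty P_+\simeq\Sigma^\infty(P\times P)_+$ with the swap action.
- The spectrum $X=NH$ is a commutative $C_2$-ring spectrum. Each $f\in A_i$ has a norm in $\pi_{i\rho}^{C_2}X$, whose restriction is $\operatorname{Nm}f$.

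*Proof of Theorem C(1).* A trace in $A_n$ lifts, by the transfer, to $\pi^{C_2}_VX$ for every $V$ of dimension $n$. Norms lift to multiples of $\rho$. By Theorem A, it remains to lift $\mu_{2i}$ to $\pi^{C_2}_{i\rho+\sigma}X$. We do this by realizing (9) topologically.

Let $P$ be a model of $\mathbb{RP}^\infty$ that is a topological abelian group, with trivial $C_2$-action. The two unit maps $H\to H\wedge H$ carry the generator of $H^1(P)$ to classes $x$ and $\bar x$ in
$$(H\wedge H)^*(P)=A[[x]].$$
The swap interchanges these classes. By Milnor's coaction formula [Mi], we may label them so that $\bar x=\zeta(x)$.

Let $P_{-1}$ be the Thom spectrum of the negative of the tautological line bundle. There is a cofibre sequence
$$S^{-1}\to P_{-1}\to\Sigma^\infty P_+.$$
In $(H\wedge H)$-cohomology, the second map induces the inclusion $A[[x]]\subset x^{-1}A[[x]]$. The Thom classes of $P_{-1}$ given by the two units are $x^{-1}$ and $\bar x^{-1}$. So the transfer of $x^{-1}$ is an equivariant map $P_{-1}\to S^{-\sigma}\wedge X$ with underlying class
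$$x^{-1}+\bar x^{-1}=\gamma(x).$$

The restriction of this map to $S^{-1}$ lies in $\pi^{C_2}_{\sigma-1}X$. That group is zero, by the exact sequence
$$\pi_0^{C_2}X\twoheadrightarrow A_0\to\pi^{C_2}_{\sigma-1}X\to\pi_{-1}^{C_2}X=0 .$$
We therefore obtain an equivariant map
$$\tilde\gamma:\Sigma^\infty P_+\to S^{-\sigma}\wedge X$$
with underlying class $\gamma(x)$.

Let $g_i:S^i\to H\wedge P_+$ represent the generator of $H_i(P)$. Let $\beta_i,\bar\beta_i\in(H\wedge H)_i(P)$ be its images under the two units. These are dual to the powers of $x$ and of $\bar x$ respectively. Since $x=\xi(\bar x)$, every $\varphi\in A[[x]]$ satisfies
$$\sum_i\langle\varphi,\beta_i\rangle z^i=\varphi(z),\qquad\sum_i\langle\varphi,\bar\beta_i\rangle z^i=\varphi(\xi(z)).$$
The class $x$ is primitive for the multiplication of $P$. For Pontryagin products this gives
$$\sum_{i,j}\langle\gamma,\beta_i\bar\beta_j\rangle z^{i+j}=\gamma(z+\xi(z))=\sum_d\mu_dz^d .$$
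The swap fixes the cohomology class $\gamma$, so $\chi\langle\gamma,\beta_i\bar\beta_j\rangle=\langle\gamma,\beta_j\bar\beta_i\rangle$. Hence
$$\mu_{2i}\equiv\langle\gamma,\beta_i\bar\beta_i\rangle\pmod{\operatorname{tr}A}.$$

Because $P$ is strictly commutative, its multiplication $P\times P\to P$ is equivariant for the swap action. The composite
$$S^{i\rho}\xrightarrow{Ng_i}X\wedge(P\times P)_+\to X\wedge P_+\xrightarrow{1\wedge\tilde\gamma}X\wedge S^{-\sigma}\wedge X\to S^{-\sigma}\wedge X$$
is an element of $\pi^{C_2}_{i\rho+\sigma}X$ with restriction $\langle\gamma,\beta_i\bar\beta_i\rangle$. Adding a transfer gives a lift of $\mu_{2i}$. ∎

*Proof of Theorem C(2).* Let $W\subset A$ be the span of the $\Phi_\delta$, and let $Z$ be the span of the $z_M$. By Theorem A,
$$A=W\oplus\chi W\oplus Z,\qquad\dim W_n=(D_n-T_n)/2 .$$
Let $HW$ be the wedge of suspensions of $H$ with homotopy $W$. Since $H\wedge H$ is such a wedge too, the inclusion of $W$ and the projection onto $W$ are realized by maps $HW\to H\wedge H\to HW$. Their adjoints are equivariant maps
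$$C_{2+}\wedge HW\to X\to F(C_{2+},HW).$$

On underlying homotopy, the composite is the identity of $W\oplus W$. Its source and target both have contractible geometric fixed points, by the Wirthmüller isomorphism. So the composite is an equivalence, and $C_{2+}\wedge HW$ splits off $X$. The complement $Y$ has underlying homotopy $A/(W\oplus\chi W)\cong\widehat H$, with trivial action. ∎

*Proof of Theorem C(3).* Write $V=p+q\sigma$, so that $n=p+q$. The induced summand contributes $W_n$ to $\pi_V^{C_2}X$.

For the other summand we have $\Phi^{C_2}Y\simeq H$. Isotropy separation gives an exact sequence
$$\pi_p\big((S^{-q\sigma}\wedge Y)_{hC_2}\big)\to\pi^{C_2}_VY\to\pi_pH .$$
In total degree $p$, the homotopy orbit spectral sequence has the terms $H_s(C_2;\widehat H_{n-s})$ for $0\le s\le n$. These have dimensions $T_{n-s}$. Hence $\log_2|\pi_V^{C_2}Y|\le1+T_0+\dots+T_n$, and Theorem B gives the stated growth. ∎

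**The spectral sequence.** The $RO(C_2)$-graded homotopy fixed point spectral sequence of $X$ has
$$E_2=A^\chi[a_\sigma,u_\sigma^{\pm1}]\big/(a_\sigma\cdot\operatorname{tr}A),$$
where $a_\sigma$ is the Euler class and $u_\sigma$ is the mod 2 orientation class. Theorem A gives a basis of this page, and of the Tate page obtained by inverting $a_\sigma$. Theorem C(1) shows that both pages are generated as algebras by $u_\sigma^{\pm1}$ and permanent cycles.

## References

[CW] M. D. Crossley and S. Whitehouse, *On conjugation invariants in the dual Steenrod algebra*, Proc. Amer. Math. Soc. 128 (2000), 2809–2818.

[GKM] B. Guillou, J. Keyes and D. Mehrle, *The $RO(\mathcal K)$-graded homotopy of Klein-four normed Mackey functors*, arXiv:2507.12423.

[HHR] M. A. Hill, M. J. Hopkins and D. C. Ravenel, *On the nonexistence of elements of Kervaire invariant one*, Ann. of Math. (2) 184 (2016), 1–262.

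[HW] J. Hahn and D. Wilson, *Real topological Hochschild homology and the Segal conjecture*, arXiv:1911.05687.

[Mi] J. Milnor, *The Steenrod algebra and its dual*, Ann. of Math. (2) 67 (1958), 150–171.

[MSZ] L. Meier, X. D. Shi and M. Zeng, *The localized slice spectral sequence, norms of Real bordism, and the Segal conjecture*, Adv. Math. 412 (2023), 108804.
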